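\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\SD}{\mathcal{D}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\SY}{\mathscr{Y}}
\newcommand{\Engel}{\mathscr{E}}
\newcommand{\FEngel}{\mathscr{E}^f}
\newcommand{\Loose}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Loose Engel structures by an explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58A17, 58A30.}
\keywords{Engel structures, $h$--principle, convex curves}

\begin{abstract}
We give a short proof of the theorem of Casals, del Pino and Presas that loose families of Engel structures exist in every formal class and are unique up to Engel homotopy. After a preparation in finitely many disjoint flowboxes, the structures and the homotopies come from one global formula. The proof needs no triangulations, no Smale--Hirsch theorem and no results on spaces of convex curves.
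\end{abstract}

\maketitle

\section{Introduction}

A distribution on a manifold is a subbundle of the tangent bundle. Most distributions have local invariants. The generic ones that have none are line fields, contact and even-contact structures, and Engel structures, the maximally non-integrable plane fields in dimension four \cite{Car}. For these the questions are global, and the first one is how much is decided by algebraic topology.

T.~Vogel constructed Engel structures on all parallelisable $4$-manifolds \cite{Vo}. R.~Casals, J.~L.~P\'erez, \'A.~del Pino and F.~Presas then showed that every family of formal Engel structures deforms to a genuine one \cite{CPPP}. Uniqueness up to homotopy is known for the \emph{loose} structures of Casals, del Pino and Presas \cite{CPP}, and for the \emph{overtwisted} structures of del Pino and Vogel \cite{PV}. This article gives a new proof of the classification of loose structures.

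\subsection{Main results}

Throughout, $M$ is a closed $4$-manifold and $K$ is a compact CW--complex. We write $\Engel(M)$ and $\FEngel(M)$ for the spaces of Engel and formal Engel structures. Roughly, a family is $N$--loose if it contains a line field $\SY$, its \emph{certificate}, along each orbit of which the plane field traces a convex curve with $N$ closed loops, called \emph{wiggles}. See Definition \ref{def:loose}. The following are Theorems 1--3 of \cite{CPP}, with an explicit constant.

\begin{theorem}\label{thm:existence}
For every $N$, each family $K\to\FEngel(M)$ is formally homotopic to an $N$--loose family.
\end{theorem}

\begin{theorem}\label{thm:uniqueness}
Let $N\geq N_0:=6\dim K+24$. If two $N$--loose families $K\to\Engel(M)$ are formally homotopic, then they are Engel homotopic. The homotopy can be chosen to be an $(N-N_0)$--loose family over $K\times[0,1]$.
\end{theorem}

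Let $\FEngel(M,\SY)$ consist of the formal structures that contain $\SY$ as a complement to their kernel. Let $\Loose(M,\SY)$ consist of the Engel structures that are $N$--loose with certificate $\SY$ for all $N$.

\begin{theorem}\label{thm:complete}
If $\SY$ has no closed orbits, the inclusion $\Loose(M,\SY)\to\FEngel(M,\SY)$ is a weak homotopy equivalence.
\end{theorem}

One point in the definition needs care, because closing up exactly is not an open condition on a curve. In \cite{CPP} wiggles are required orbit by orbit, and are then used on whole flowboxes obtained by thickening the orbits \cite[Subsection 3.4]{CPP}. We make this thickening part of the definition; accordingly, Theorem \ref{thm:complete} refers to spheres and discs that are loose as families.

We also prove all three theorems for an open condition, \emph{weak looseness}, which asks only for approximate wiggles. For it, Theorem \ref{thm:complete} concerns an open subspace with its usual topology. The orbit-by-orbit condition implies weak looseness with the same $N$, so the Engel homotopy of Theorem \ref{thm:uniqueness} exists without any thickening assumption. In that generality its wiggles are approximate, and we do not claim that they can be kept exact.

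\subsection{The method}

The proof in \cite{CPP} triangulates $M\times K$ in general position with respect to $\SY$. It applies the Smale--Hirsch theorem, creates and slides wiggles over the skeleta using results of Little and Saldanha, and then solves an extension problem in the top cells. We replace these steps by the formula
\begin{equation}\label{eq:main}
\widehat X=G_b\,F\,\exp\big(f\,(\kappa J-S)\big)\,e_1 .
\end{equation}
Here $F$ is the formal structure, viewed as a frame of $TM/\SY$, and $J$, $S$ are constant matrices. The exponential spins the plane field around a conic, with phase $f$. For large $\kappa$ the result is Engel whatever $F$ is. The term $-S$ is what gives uniqueness: $\kappa=1$ returns the original plane field, and if $F$ is genuine then \emph{every} $\kappa\geq1$ gives an Engel structure. All this requires $f$ to increase along $\SY$. That is impossible on the whole of $M$, but possible outside any open set that meets every orbit. Inside this set the factor $G_b$ supplies the missing turns.

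Several ingredients are adapted from earlier work. The passage from Engel structures to convex curves is from \cite{CPPP,CPP}. Multiplying a frame by a fast circle is the ``phone wire'' construction for curves \cite{Sal,SS}. The factor $G_b$ is a form of Saldanha's grafting \cite{Sal}, and plays the role of Little's homotopy \cite{Lit}. Lemma \ref{lem:phase} is a standard fact about flows, in the spirit of \cite{Sul}. Lemma \ref{lem:boxes} is a general position argument like those used for long thin covers \cite{BLR,KR}, and a similar count of walls appears in \cite{CPP}. We prove all of these in the form we need. Two classical facts are quoted, one about ovals and one from dimension theory.

Section \ref{sec:prelim} contains the lemmas on curves and flows. Section \ref{sec:main} defines looseness and proves existence, uniqueness and Theorem \ref{thm:complete}, in that order.

\section{Engel structures, convex curves and flows}\label{sec:prelim}

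\subsection{Engel structures and frames}\label{ssec:frames}

A plane field $\SD$ is \textbf{Engel} if $\SE=[\SD,\SD]$ has rank $3$ and $[\SE,\SE]=TM$. Its \textbf{kernel} is the line field $\SW\subset\SD$ with $[\SW,\SE]\subset\SE$. A \textbf{formal Engel structure} is any complete flag $\SW\subset\SD\subset\SE$ with isomorphisms $\det\SD\cong\SE/\SD$ and $\det(\SE/\SW)\cong TM/\SE$. For an Engel structure these are given by the Lie bracket. We use the $C^\infty$ topology, and regard a family over $K$ as one object on $M\times K$, smooth along $M$.

Fix a family of line fields $\SY$ and a generator $Y$, defined up to sign. For a section $X$ of $Q=TM/\SY$ put $X'=[Y,X]$ mod $\SY$, and for a function put $f'=Yf$. A plane field containing $\SY$ is given by a nowhere zero section $X$ of $Q$, defined up to sign. We call $X$ \textbf{convex} if $X,X',X''$ are everywhere independent. The plane field is then Engel, and $\SY$ is complementary to its kernel.

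A \textbf{frame} is a field of bases $F=(F_1,F_2,F_3)$ of $Q$, defined up to an overall sign, in which $F_2$ changes sign when $Y$ does. It determines
\[
\SD/\SY=\langle F_1\rangle,\qquad \SE/\SY=\langle F_1,F_2\rangle,\qquad Y\wedge F_1\mapsto F_2,\qquad Y\wedge F_2\mapsto F_3 .
\]
Any complement $\SW$ of $\SY$ in $\SD$ completes these data to a formal Engel structure. All of $\FEngel(M,\SY)$ arises in this way, and the choices in both directions are contractible. We therefore work with frames. A convex $X$ corresponds to its \textbf{Frenet frame} $(X,X',X'')$. Changing a frame by upper triangular matrices with positive diagonal is again a contractible choice, which we ignore when discussing homotopies.

A \textbf{flowbox} is a subset $T\times I\subset M\times K$ embedded by the flow of $Y$. Here $I$ is a compact interval and $T$ is a compact subset of a local transversal; the latter is an open subset of $\R^3\times K$, in which we take the interior of $T$. The flowbox has \emph{flowlines} $\{x\}\times I$ and \emph{levels} $T\times\{t\}$. In it $Q=\R^3$ and $X'=\partial_tX$, so $X$ is a family of arcs $I\to\R^3$. Their projections to $\RP^2$ are the development curves of \cite{CPP}.

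\subsection{Convex arcs and wiggles}

An arc $\gamma:I\to\R^3$ is convex if $\det(\gamma,\gamma',\gamma'')\neq0$, that is, if its projection to $\RP^2$ is immersed and has no inflection points. We often identify it with this projection. A \textbf{deformation} is a smooth homotopy through convex arcs that is fixed near the ends.

A \textbf{wiggle} is a subarc that closes up to a smooth embedded convex curve in $\RP^2$. It is classical that such a curve is an oval: it lies in an affine chart and meets each of its tangent lines only once (see \cite{Lit} and \cite[Section 1]{Sal}).

Call a convex arc \textbf{short} if none of its tangent lines meets it a second time. Equivalently, the function
\begin{equation}\label{eq:h}
\det\big(\gamma(s),\gamma'(s),\gamma(t)\big)/(t-s)^2,
\end{equation}
which extends continuously to $I\times I$, has no zeros. So shortness is $C^2$--open and passes to subarcs. A wiggle is not short, but its proper subarcs are.

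Call a convex arc \textbf{reversing} if it runs along a nondegenerate conic $C$ on an open interval $I_+$, and along the same conic \emph{in the opposite direction} on a later open interval $I_-$. Choose coordinates in which $C$ is a round circle. Let $R(\theta)\in SL_3(\R)$ rotate $C$ by the angle $\theta$, in the direction of $\gamma|_{I_+}$. Let $\psi$ be a bump function that rises monotonically from $0$ to $1$ within $I_+$ and falls monotonically back to $0$ within $I_-$, with $\operatorname{supp}\psi'\subset I_+\cup I_-$.

\begin{lemma}\label{lem:graft}
If $\gamma$ is reversing, then $R(b\psi)\gamma$ is convex for every $b\geq0$.
\end{lemma}

\begin{proof}
Away from $\operatorname{supp}\psi'$ this arc is locally the image of $\gamma$ under a fixed linear map. On $I_\pm$ it runs along $C$. Its angular velocity there is that of $\gamma$ plus $b\psi'$, and these two terms never have opposite signs.
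\end{proof}

An \textbf{$N$--model} is a reversing arc with $\gamma'''=0$ on $I_\pm$ and with $N$ disjoint wiggles that miss $I_\pm$. Every reversing arc deforms to an $N$--model. Indeed, apply Lemma \ref{lem:graft} with $\psi'$ supported in the first halves of $I_\pm$, and let $b$ grow to a large multiple of $2\pi$. This creates the wiggles and leaves the second halves as they were. Conics are parametrised by quadratic polynomials, so rescaling and reparametrising gives $\gamma'''=0$ on smaller intervals inside the second halves.

The next notion is our approximate wiggle.

\begin{definition}
A convex arc $\gamma$ is a \textbf{coil} if it deforms to a reversing arc, and its domain can be cut into two halves so that every arc $C^2$--close to $\gamma$ has short halves but is not short.
\end{definition}

\begin{lemma}\label{lem:coil}
\textup{(a)} If a convex curve has a wiggle on $[t_0,t_1]$, then its restriction to $[t_0-\varepsilon,t_1+\varepsilon]$ is a coil for all small $\varepsilon>0$.

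\textup{(b)} Fix a coil $\gamma$ and an integer $N$. The arcs $\eta$ that are $C^2$--close to $\gamma$ can be deformed, smoothly in $\eta$, so that they all agree with one $N$--model on a fixed subinterval. In particular, they are coils.
\end{lemma}

\begin{proof}
(a) Take an affine chart that contains the oval and has the closing point as its origin. We may assume that the two branches through the origin, at $t_0$ and $t_1$, are graphs $y(x)$ with $y'(0)=0$ and $y''>0$, traversed from left to right.

Cut the wiggle at any interior point. Its halves are short, and stay short when slightly extended and perturbed. After a perturbation the two branches are still convex graphs. Take a point on each, with the same abscissa. The lower one does not lie strictly above the tangent at the other. Hence \eqref{eq:h} has a zero, and the perturbed arc is not short.

Now consider the hyperbola
\[
(x,y)=(\delta\sec\theta,\ \delta^2\tan\theta).
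\]
Its part $y<0$ consists of two graphs with $y''>0$. At $x=\pm2\delta$ their heights and slopes tend to $0$ with $\delta$. Three strictly convex germs extend to a strictly convex graph whenever each of the three points lies strictly above the tangents at the other two. So for small $\delta$ we can replace the first branch, away from its ends, by a convex graph that follows the hyperbola near $x=-2\delta$. Likewise we make the second branch follow it near $x=2\delta$. Linear interpolation of graphs realises these changes by a deformation. The new arc ascends on the left part of the hyperbola and descends on the right part, whereas $y$ increases with $\theta$ on both. So it is reversing.

(b) Choose a deformation of $\gamma$ to an $N$--model. Choose a cutoff $\chi$ that vanishes near the ends and equals $1$ on an interval containing the support of this deformation, the intervals $I_\pm$ and the wiggles. If $\eta$ is close to $\gamma$, then $\eta+s\chi(\gamma-\eta)$ is convex for $s\in[0,1]$. Follow this homotopy by the chosen deformation.
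\end{proof}

Applying the lemma to a circle shows that $N$--models exist.

\subsection{Two lemmas on flows}

\begin{lemma}\label{lem:phase}
If an open set $U\subset M\times K$ meets every orbit of $\SY$, there is a function $f$, changing sign with $Y$, such that $f'=1$ outside a compact subset of $U$.
\end{lemma}

\begin{proof}
Suppose first that $Y$ is a vector field, with flow $\Phi$. Choose a finite partition of unity $\{\phi_j\}$ and times $t_j$ with $\Phi_{t_j}(\operatorname{supp}\phi_j)\subset U$. Then
\[
f=\sum_j\int_0^{t_j}\phi_j\circ\Phi_{-s}\,ds
\qquad\text{satisfies}\qquad
f'=1-\sum_j\phi_j\circ\Phi_{-t_j}.
\]
In general, do this on the double cover that orients $\SY$ and take the odd part of $f$.
\end{proof}

The second lemma is the only place where $\dim K$ enters. Put $d=\dim K+3$. We use the following fact: a continuous map from a compact subset of $\R^3\times K$ to $\R^{d+1}$ can be uniformly approximated by maps that miss the origin \cite[Theorem VI.1]{HW}.

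\begin{lemma}\label{lem:boxes}
Let $V_i=T_i\times I_i$, $1\leq i\leq r$, be flowboxes, and let $Z_i\subset\Int T_i$ be compact. Suppose that each $V_i$ contains $3d+1$ disjoint flowboxes $T_i\times I_\alpha$, called \emph{slots}, each cut by a level into two halves. Assume:
\begin{itemize}
\item[(i)] no flowline of a slot lies within a half of a slot;
\item[(ii)] no flowline of any $V_i$ meets a level of any $V_j$ twice.
\end{itemize}
Then for each slot there are compact sets $A_\alpha\subset\Int A_\alpha^+$ and $A^+_\alpha\subset\Int T_i$, possibly empty, such that:
\begin{itemize}
\item[-] the flowboxes $B_\alpha=A_\alpha^+\times I_\alpha$ are pairwise disjoint;
\item[-] every orbit through $\bigcup Z_i$ meets a \emph{core} $A_\alpha\times I_\alpha$;
\item[-] no flowline of a $V_i$ meets more than $d$ of the \emph{shells} $(A_\alpha^+\setminus A_\alpha)\times I_\alpha$.
\end{itemize}
\end{lemma}

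Condition (ii) can always be arranged. By compactness and transversality, distinct points on a common flowline of $V_i$ and a common level of $V_j$ are a definite distance apart. So it suffices to replace each $V_i$ by finitely many thin flowboxes. We also record a consequence of (ii), obtained from the bottom, middle and top levels of a slot:
\begin{itemize}
\item[$(*)$] Given a slot and a flowline of some $V_i$, there are at most three points of the flowline such that every subarc that meets the slot, and does not lie in one of its halves, contains one of these points.
\end{itemize}

\begin{proof}
For each slot we choose a continuous function $g_\alpha$ on $T_i$, negative on $\partial T_i$. Call $\{g_\alpha\geq0\}\times I_\alpha$ its \emph{block} and $\{g_\alpha=0\}\times I_\alpha$ its \emph{wall}.

For an open dense set of choices, no flowline of a $V_i$ meets $d+1$ walls. Indeed, the flowline through $x\in T_i$ meets the wall $\alpha$ only if $g_\alpha(h(x))=0$ for one of finitely many holonomy maps $h$, each an embedding of a compact subset of $T_i$. For $d+1$ different slots the functions $g_\alpha\circ h$ can be perturbed independently, by Tietze's theorem. So having no common zero is an open and dense condition.

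Start with all $g_\alpha=-1$. Suppose inductively that only the slots of $V_1,\dots,V_{i-1}$ have nonempty blocks, that these are disjoint, and that every orbit through $Z_1\cup\dots\cup Z_{i-1}$ meets some $\{g_\alpha>0\}\times I_\alpha$. These conditions are open, so we may also assume that the walls are in general position as above.

Let $Z\subset Z_i$ be the compact set of points whose orbits meet no $\{g_\alpha>0\}\times I_\alpha$. The flowline of $V_i$ through $x\in Z$ meets blocks only in their walls, so it meets at most $d$ blocks. By (i) and $(*)$, each of them touches at most three of the $3d+1$ slots on this flowline. Hence the open sets
\[
O_\beta=\{x\in\Int T_i:\ \{x\}\times I_\beta\text{ meets no block}\},
\]
indexed by the slots $\beta$ of $V_i$, cover $Z$. Choose new $g_\beta$ so that $\{g_\beta\geq0\}\subset O_\beta$ and the sets $\{g_\beta>0\}$ cover $Z$. This completes the induction step.

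At the end, put the walls in general position once more. By compactness, $A_\alpha=\{g_\alpha\geq0\}$ and $A_\alpha^+=\{g_\alpha\geq-\delta\}$ have the required properties for small $\delta>0$.
\end{proof}

\section{The $h$--principle for loose families}\label{sec:main}

\subsection{Loose families}

\begin{definition}\label{def:loose}
Consider a family of Engel structures that is convex along $\SY$. It is \textbf{$N$--loose} with \textbf{certificate} $\SY$ if every orbit in $M\times K$ crosses the interior of a flowbox in which each flowline carries $N$ wiggles with disjoint interiors.

It is \textbf{weakly $N$--loose} if every orbit has an embedded segment carrying $N$ coils, no three of which have a common point.
\end{definition}

By Lemma \ref{lem:coil}(a), an embedded segment with $N$ wiggles, slightly extended, carries $N$ such coils. By Lemma \ref{lem:coil}(b), coils persist on a flowbox around the segment. We always concatenate homotopies with a pause in between, so that a concatenation of loose homotopies is loose.

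A \textbf{system of $N$--models} for a frame $F$ is a finite set of disjoint flowboxes whose interiors together meet every orbit, and in each of which $F$ is the Frenet frame of a single $N$--model, the same on all flowlines.

\subsection{Existence}

We begin with the formula \eqref{eq:main}. Its constant matrices are
\[
S=\begin{pmatrix}0&0&0\\1&0&0\\0&1&0\end{pmatrix},\qquad J=S-S^{T}.
\]
As linear vector fields, $S$ and $S^T$ are tangent to the round cone
\[
\Gamma=\{v\in\R^3:\ v_2^2=2v_1v_3,\ v_1+v_3>0\},
\]
which contains $e_1$. The skew matrix $J$ rotates $\Gamma$ about its axis. Evaluating at $e_1$, we find that for all $u\in\Gamma$
\begin{equation}\label{eq:cone}
Ju\perp u,\qquad |Ju|=|u|,\qquad \det(u,Ju,J^2u)=|u|^3 .
\end{equation}

\begin{proposition}\label{prop:spin}
Let $K_0\subset K$ be closed, possibly empty. Let $F$ be a frame with a system of $N$--models which, over a neighbourhood of $K_0$, is the Frenet frame of a convex $X$. Then $F$ is homotopic to the Frenet frame of an $N$--loose family. Over $K_0$ the homotopy is an $N$--loose family of Engel structures.
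\end{proposition}

\begin{proof}
\emph{The choices.} Let $\varepsilon>0$ be a small absolute constant, and define the matrix function $E$ by $F'=F(S+E)$. Where $F$ is a Frenet frame, the first two columns of $E$ vanish and the third holds the coordinates of $X'''$. Replace $Y$ by $Y/\lambda$ and $F$ by $F\diag(1,\lambda^{-1},\lambda^{-2})$. This preserves Frenet frames and models, and makes $E$ and $E'$ of size $O(1/\lambda)$ near $K_0$. Fix $\lambda$ large. We can then choose a continuous $\kappa:K\to[1,\infty)$ with
\[
\kappa|_{K_0}=1,\qquad |E|,|E'|\leq\varepsilon\kappa\quad\text{on }M\times K.
\]

In each flowbox $T\times I$ of the system, take $R$ and $\psi$ as in Lemma \ref{lem:graft}, and a cutoff $\rho:T\to[0,1]$ supported in $\Int T$. Let $G_b$ be the automorphism of $Q$ that equals $R(b\rho(x)\psi(t))$ in these flowboxes and the identity elsewhere. Choose also an open interval $I'\subset I_+$ on whose closure $\psi'>0$, and let $U$ be the union of the sets $\Int\{\rho=1\}\times I'$. By compactness we may choose the cutoffs so that $U$ meets every orbit. Take $f$ from Lemma \ref{lem:phase}, and set
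\[
g=\exp\big(f(\kappa J-S)\big),\qquad u=ge_1\in\Gamma,\qquad \widehat X=G_bFu .
\]
The constant $b$ will be chosen last. The matrix $\diag(1,-1,1)$ anticommutes with $S$ and $J$, and $f$ changes sign with $Y$. So $Fg$ is again a frame, and $\widehat X$ is well defined up to sign.

\emph{Convexity outside the sets $T\times I_\pm$.} Here $G_b$ is locally constant along orbits, and $u'=(\kappa J-S)u$. Therefore
\begin{align*}
\widehat X'&=G_bF\,(\kappa J+E)\,u,\\
\widehat X''&=G_bF\,\big(\kappa^2J^2+\kappa[S,J]+[S,E]+2\kappa EJ+E^2+E'\big)\,u .
\end{align*}
The vectors $u$, $Ju$ and $[S,J]u$ are all tangent to $\Gamma$ at $u$, so their determinant vanishes. By \eqref{eq:cone}, the determinant of $(\widehat X,\widehat X',\widehat X'')$ in the basis $G_bF$ is
\[
\kappa^3|u|^3\big(1+O(\varepsilon)\big),
\]
with an absolute implied constant. It is positive if $\varepsilon$ is small.

\emph{Convexity in $T\times I_\pm$.} Here $F=(\gamma,\gamma',\gamma'')$ with $\gamma'''=0$. So $E=0$ and
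\[
F(t)\,(1,s,s^2/2)^T=\gamma(t+s).
\]
Thus $F$ maps $\Gamma$ onto the conic $C$ of the model, and takes the direction of $J$ to the direction in which $\gamma$ runs. In particular $Fu$ and $\widehat X$ lie on $C$. Outside $U$ we have $(Fu)'=\kappa FJu$, so $Fu$ moves strictly in the direction of $\gamma$. The factor $G_b$ adds $b\rho\psi'$ to the angular velocity, which can only reinforce this motion. On $U$ the angular velocity of $Fu$ is bounded, while $\rho\psi'$ is bounded below by a positive constant. So for large $b$ the curve $\widehat X$ moves strictly in the direction of $\gamma$ there too, and makes more than $N$ turns around $C$ on each passage through $U$. Hence $\widehat X$ is convex and $N$--loose.

\emph{The homotopy.} The frames
\[
F^s=G_{sb}\,F\exp\big(sf(\kappa J-S)\big),\qquad s\in[0,1],
\]
join $F$ to $G_bFg$. The last frame has the same first vector and the same orientation as the Frenet frame of $\widehat X$. Since $g$ preserves the oriented cone $\Gamma$, the vector $ge_2$ is a positive multiple of $Ju$ modulo $u$. By the two computations above and \eqref{eq:cone}, the second vectors of the two frames are therefore nowhere negatively proportional modulo $\widehat X$. Interpolating them linearly, and completing with third vectors of the right orientation, finishes the homotopy.

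Over $K_0$ we have $\kappa J-S=-S^T$, so the exponential is unipotent and upper triangular. Up to positive triangular matrices, $F^s$ is then the Frenet frame of $G_{sb}X$, and the final interpolation is constant. The family $G_{sb}X$ is convex by Lemma \ref{lem:graft}. It keeps the $N$ wiggles of each model, because $\psi$ is constant along them.
\end{proof}

Systems of models cost nothing where the frame is only formal.

\begin{proposition}\label{prop:relative}
Let $K_0\subset K$ be a subcomplex, possibly empty, with a collar $K_0\times[0,3]$ along which $Y$ and $F$ are constant. Suppose that $F|_{K_0}$ is the Frenet frame of a convex family with a system of $N$--models. Then the conclusion of Proposition \ref{prop:spin} holds.
\end{proposition}

\begin{proof}
Multiply the given flowboxes by $[0,3]$. They take care of the orbits over $K_0\times[0,3)$.

No orbit is contained in a union of finitely many disjoint flowboxes. So there are finitely many small flowboxes $V_i$, disjoint from the previous ones and from the part over $K_0\times[0,1]$, with compact sets $Z_i\subset\Int T_i$ meeting all orbits over $K\setminus(K_0\times[0,2))$. Take them so small that $F$ is nearly constant on each. Give them slots that all have the same length, so that (i) holds, and apply Lemma \ref{lem:boxes}.

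On each $B_\alpha$ the frame $F$ is homotopic to a constant one, and hence to the Frenet frame of an $N$--model with the same orientation. Cut this homotopy off near $\partial B_\alpha$. We obtain a system of $N$--models without changing $F$ near $K_0$, and Proposition \ref{prop:spin} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Choose a complement $\SY$ of the formal kernel in $\SD$, and apply Proposition \ref{prop:relative} with $K_0=\emptyset$.
\end{proof}

\subsection{Uniqueness}

It remains to produce a system of models in a given loose family. From here on, every statement also holds with ``weakly loose'' in place of ``loose''; in the proofs, read coils for wiggles.

\begin{proposition}\label{prop:prepare}
Let $N\geq N_0=6(d+1)$. Every $N$--loose family is homotopic to a convex family with a system of $N$--models. The homotopy is $(N-N_0)$--loose, with the same certificate.
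\end{proposition}

\begin{proof}
Take an orbit, and a flowbox around a segment of it in which each flowline carries $N$ wiggles. After lengthening the flowbox slightly, the segment carries $N$ coils with no triple points. Among them are at least $N/2>3d$ disjoint ones. Let $3d+1$ of these define the slots. Make the flowbox so thin that, in each slot, all flowlines are coils with the same halves and Lemma \ref{lem:coil}(b) applies to them.

By compactness, finitely many such flowboxes $V_i$ have compact sets $Z_i\subset\Int T_i$ that together meet every orbit. Condition (i) holds because coils are not short and their halves are. Arrange (ii), and apply Lemma \ref{lem:boxes}.

Now treat the disjoint flowboxes $B_\alpha$ one after another. In each, perform the deformation of Lemma \ref{lem:coil}(b), multiplying its time parameter by a function of $x$ that is supported in $\Int A_\alpha^+$ and equals $1$ near $A_\alpha$. Convexity involves only derivatives along flowlines, so it is preserved. At the end we have a system of $N$--models.

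We count wiggles while one of the $B_\alpha$ is being treated. An orbit that meets the core of a finished flowbox crosses its model, and so has $N$ wiggles, as do its neighbours. Any other orbit contains a flowline through some $Z_i$ that misses the finished cores. This flowline and its neighbours meet at most $d$ finished flowboxes, through their shells, and possibly the current one. None of their original $N$ wiggles lies in a half of a slot, since halves were short. No point lies in three of these wiggles, so by $(*)$ each flowbox touches at most six of them. At least $N-6(d+1)$ are untouched.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Apply Proposition \ref{prop:prepare} to both families. The results are still formally homotopic, and we take the formal homotopy to be constant near its ends. Complements of the formal kernel form an affine space, so the two certificates extend to a family $\SY$ of complements over $K\times[0,1]$, also constant near the ends. Proposition \ref{prop:relative}, for the pair $(K\times[0,1],K\times\{0,1\})$, gives an $N$--loose family over $K\times[0,1]$, and $N$--loose homotopies that join its ends to the two prepared families. Concatenating all these homotopies proves the theorem.
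\end{proof}

\subsection{Proof of Theorem \ref{thm:complete}}

If $\SY$ has no closed orbits, a $1$--loose family is $N$--loose for every $N$. Indeed, each orbit accumulates on some orbit, so it crosses the interior of one of the flowboxes of Definition \ref{def:loose} infinitely often; and all orbit segments are embedded.

Consider a family in $\FEngel(M,\SY)$ over the disc $\mathbb{D}^j$ that is $N$--loose over $\partial\mathbb{D}^j$ for all $N$. Fix $N>6j+24$. Apply Proposition \ref{prop:prepare} over $\partial\mathbb{D}^j$, and extend to a formal homotopy over $\mathbb{D}^j$ whose end is constant along a collar. Then apply Proposition \ref{prop:relative}. The total homotopy keeps $\SY$ fixed, is $1$--loose over $\partial\mathbb{D}^j$, and ends in an $N$--loose family. By the first paragraph, it is a homotopy of pairs that compresses the disc into $\Loose(M,\SY)$. As $j\geq0$ is arbitrary, the inclusion is a weak homotopy equivalence. \hfill$\Box$

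\end{document}
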